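\documentclass[10pt,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Distant nodes with varying delays: universal stability discs and their radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a long constant delay, a network of identical units synchronizes when its transversal eigenvalues lie in a disc. We extend this classification to long delays that vary in time. For a slow modulation, periodic or not, and any synchronous motion with contracting instantaneous dynamics, the region of delay-uniform stability is exactly a disc. For fixed points we determine its radius from a product of transfer matrices at Doppler-shifted frequencies. A mode-locked modulation of any amplitude changes the radius from the inverse peak gain to the inverse static gain, and a Diophantine modulation gives an ergodic average. We also obtain the large-delay limit of the master stability function itself, for fixed points and periodic orbits under mode locking and for fixed points with one coupling channel in the Diophantine case.
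\end{abstract}

\maketitle

Signals between distant lasers, circuits or neurons can travel much longer than a single unit needs to respond. The travel time changes when the units move or the medium drifts, and it can be modulated on purpose. It is therefore natural to ask how much of the theory of synchronization at long delay depends on the delay being constant.

The standard tool is the master stability function (MSF) \cite{PEC98}. Following Ref.~\cite{KIN09}, Flunkert \emph{et al.} \cite{FLU10} found that for a long constant delay its stability region is a disc of some critical radius $r_0$, and they classified networks accordingly. Rigorous spectral results followed for fixed points and periodic orbits \cite{LIC11,SIE13,MAI18,YAN22}, and a scaling argument for chaos \cite{HEI11}. All of these concern constant delays. Fast modulation acts like a distributed delay and can enlarge the stability region \cite{MIC05,GJU14}. For modulation on the time scale of the delay, Otto, M\"uller and Radons discovered a dichotomy between conservative and dissipative (mode-locked) delays \cite{OTT17}. They explained its effect on chaos by a resonant Doppler shift \cite{MUE18}. Stability exponents of fixed points in this regime have been obtained numerically \cite{ALB26}, but we know of no formula for the stability threshold.

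Here we prove the disc law for such delays and compute $r_0$ for fixed points. The constant-delay radius of Ref.~\cite{FLU10} is a special case of our formula. It is also a fragile one, since an arbitrarily weak modulation can change the limiting radius by an arbitrarily large factor.

We study the network
\begin{equation}
\dot x^i(t)=f[x^i(t)]+\sum\nolimits_{j=1}^N g_{ij}\,h[x^j(t-\tau(t))]
\label{net}
\end{equation}
with $f,h\in C^1$, constant row sum $\sigma=\sum_jg_{ij}$, and
\[
\tau(t)=T\vartheta(t/T),\qquad T=1/\eps\to\infty .
\]
The profile obeys $0<\vartheta_-\le\vartheta\le\vartheta_+$. The access map $R(s)=s-\vartheta(s)$ is assumed to have a uniformly continuous derivative with $1/\Gamma\le R'\le\Gamma$, so that signals do not overtake each other. If $\vartheta$ has period one, $R$ defines a circle diffeomorphism. We then put $\alpha=\lim_n[s-R^n(s)]/n$ and call $\bar\tau=\alpha T$ the mean delay.

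Take a solution $x(t)$, $t\in\mathbb R$, in the synchronization manifold (SM). In the slow time $s=\eps t$, the perturbation belonging to an eigenvalue $z$ of $(g_{ij})$ obeys
\begin{equation}
\eps\,\xi'(s)=A(s)\xi(s)+zB(s)\,\xi(R(s)),
\label{var}
\end{equation}
where $A=Df[x(t)]$ and $B=Dh[x(t-\tau(t))]$. These matrices may be complex and may depend on $T$ in any way. The MSF $\lambda(z)$ is the maximal exponential growth rate of Eq.~\eqref{var} in the time $t$. Below, $C$ and $c$ denote positive constants independent of $T$, and $\spr$ is the spectral radius.

As in Ref.~\cite{HEI11}, we assume that the propagator $\Phi$ of the instantaneous equation $\eps\xi'=A\xi$ contracts:
\begin{equation}
\|\Phi(s,s-\eps u)\|\le Ce^{-au}\ \ (u\ge0),\qquad \|B\|\le C,
\label{weak}
\end{equation}
with $a>0$ independent of $T$. We call Eq.~\eqref{var} \emph{uniformly stable} if, for all large $T$, all starting times $s_*$ and all solutions,
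\[
|\xi(s)|\le Ce^{-c(s-s_*)}\sup_{[s_*-\vartheta_+,\,s_*]}|\xi|,\qquad s\ge s_* .
\]
Thus perturbations decay within a bounded number of delays, and their transient amplification stays bounded as $T$ grows.

One passage through the delay line is described by
\[
(KF)(s)=\int_0^\infty\!\Phi(s,s-\eps u)B(s-\eps u)F(R(s-\eps u))\,du ,
\]
acting on bounded continuous functions with the supremum norm. The numbers $M_n=\limsup_{T\to\infty}\|K^n\|$ are finite and submultiplicative. We define $r_0\in(0,\infty]$ by
\begin{equation}
1/r_0=\lim_nM_n^{1/n}=\inf_nM_n^{1/n}.
\label{r0}
\end{equation}

\begin{theorem}\label{disc}
Under condition \eqref{weak}, Eq.~\eqref{var} is uniformly stable if and only if $|z|<r_0$. For periodic $\vartheta$ and $z\ne0$ we also have $\limsup_{T\to\infty}\bar\tau\lambda(z)\le\ln(|z|/r_0)$.
\end{theorem}

\begin{proof}
Put $s_0=s$, $s_j=R(s_{j-1}-\eps u_j)$ and $|u|=u_1+\dots+u_n$. Then $K^nF(s)$ is the integral of $F(s_n)$ over $u_1,\dots,u_n\ge0$ against a matrix weight of norm at most $C^ne^{-a|u|}$. Moreover,
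\begin{equation}
|s_n-R^n(s)|\le\eps\Gamma^n|u|,\qquad s_n\le s-n\vartheta_- .
\label{path}
\end{equation}
For real $\kappa$, the operator $K_\kappa=e^{-\kappa s}Ke^{\kappa s}$ therefore satisfies
\[
\limsup_{T\to\infty}\|K_\kappa^n\|\le M_n\sup_se^{-\kappa[s-R^n(s)]}.
\]
Call $\kappa$ admissible if the right side is below $|z|^{-n}$ for some $n$. In that case $\sum_mz^mK_\kappa^m$ is bounded uniformly for large $T$.

Given a solution, extend its history continuously so that it vanishes before $s_*-\vartheta_+-1$, without increasing its supremum. Up to $s_*$, the function $F=\xi-zK\xi$ is bounded by a multiple of this supremum. Afterwards it solves $\eps F'=AF$. Since $\xi=\sum_mz^mK^mF$, we get $|\xi(s)|\le Ce^{\kappa(s-s_*)}$ times the supremum of the history.

If $|z|<r_0$, a small negative $\kappa$ is admissible, which gives uniform stability. For periodic $\vartheta$ we have $|s-R^n(s)-n\alpha|\le1$, so every $\kappa$ with $\alpha\kappa>\ln(|z|/r_0)$ is admissible.

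Conversely, assume uniform stability, and fix $n\ge1$, $s$ and $F$ with $\|F\|\le1$. Multiply $F$ by a continuous cutoff that equals one within distance $\vartheta_-/8$ of $R^n(s)$ and vanishes beyond $\vartheta_-/4$. Call the result $\tilde F$. The function $\xi=\sum_mz^mK^m\tilde F$ equals $\tilde F$ up to $s_*=R^n(s)+\vartheta_-/4$ and solves Eq.~\eqref{var} afterwards.

By Eq.~\eqref{path}, only boundedly many terms contribute to $\xi(s)$. Those with $m\ne n$ are $o(1)$, because $|R^m(s)-R^n(s)|\ge\vartheta_-$. The remaining one is $z^nK^nF(s)+o(1)$. These errors are uniform in $s$ and $F$. Hence $|z|^nM_n\le Ce^{-c(n-1)\vartheta_-}$, which is below one for large $n$.
\end{proof}

The matrix $(g_{ij})$ need not be diagonalizable. The sufficiency proof also works with its transversal part $G$ in place of $z$ and $\|G^n\|$ in place of $|z|^n$, and necessity follows by restricting to eigenvectors.

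\medskip
\textsl{Fixed point} -- Let $A$ and $B$ be independent of $s$ and $T$, with the spectrum of $A$ in the open left half-plane. A unit responds at frequency $\omega$ through the transfer matrix
\[
H(\omega)=(i\omega-A)^{-1}B .
\]
A wave packet observed with frequency $\omega$ at time $s$ had the frequency $\beta_j\omega$ at $j$ passages earlier, where $\beta_j=1/(R^j)'(s)$. The largest gain along such a ray is
\[
\Pi_n=\sup_{s,\omega\in\mathbb R}\|H(\beta_0\omega)H(\beta_1\omega)\cdots H(\beta_{n-1}\omega)\| .
\]
This sequence is submultiplicative. Similar ray cocycles describe essential spectra in fluid dynamics \cite{VIS96}.

\begin{theorem}\label{ray}
For a fixed point and every profile $\vartheta$,
\begin{equation}
1/r_0=\lim_n\Pi_n^{1/n}.
\label{rayformula}
\end{equation}
\end{theorem}

\begin{proof}
Uniformly in $s$ and for bounded $u$,
\[
s_n=R^n(s)-\eps(R^n)'(s)\,v+o(\eps),\quad v=\sum\nolimits_j\beta_{j-1}u_j .
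\]
If $F$ is bounded and has Lipschitz constant $O(1/\eps)$, it follows that
\[
K^nF(s)=\int_0^\infty\! k(v)F\big(R^n(s)-\eps(R^n)'(s)v\big)dv+o(1).
\]
Here $k$ is the ordered convolution of the kernels $\beta_j^{-1}e^{Av/\beta_j}B$, $v\ge0$, for $j=0,\dots,n-1$. Its Fourier transform $\hat k(\omega)$ is the product in the definition of $\Pi_n$. Taking plane waves for $F$ gives $M_n\ge\Pi_n$. For any bounded continuous $F$, the function $KF$ has Lipschitz constant at most $C\|F\|/\eps$. Hence $M_{n+1}\le C\sup_s\int\|k\|\,dv$.

To bound this integral, fix $\rho>\lim_n\Pi_n^{1/n}$, so that $\Pi_j\le C\rho^j$ for all $j$. The derivative of $\hat k$ is a sum of $n$ terms. In each, the factors on either side of the differentiated one again form ray products. The integral $\int\|\partial_\omega H(\beta\omega)\|d\omega$ is finite and independent of $\beta>0$. Therefore
\[
\|v\,k(v)\|\le\frac1{2\pi}\int\|\hat k'(\omega)\|\,d\omega\le Cn\rho^n .
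\]
Since $\beta_j\le\Gamma^j$, we also have the crude bounds $\sup\|k\|\le C_1^n$ and $\int v\|k\|dv\le C_1^n$ for some $C_1>\rho$.

Put $Y=(C_1/\rho)^n$. Use the crude bounds for $v<1/Y$ and $v>Y$, and the previous estimate in between. This gives $\int\|k\|dv\le Cn^2\rho^n$, with $C$ independent of $s$ and $n$. Thus $1/r_0\le\rho$.
\end{proof}

Two classes of profiles of period one allow a more explicit answer.

(L) \emph{Locked:} $\alpha=m/q$ in lowest terms, and $(R^q)'\ne1$ at every periodic point.

(D) \emph{Diophantine:} $\vartheta\in C^\infty$, and $|q\alpha-m|\ge cq^{-C}$ for all integers $m$ and $q\ge1$. By the Herman--Yoccoz theorem \cite{YOC84}, there is then a smooth $\Theta$ with $\Theta(s+1)=\Theta(s)+1$, $\Theta\circ R=\Theta-\alpha$ and $p=\Theta'>0$. The function $p$ is the invariant density of $R$.

For smooth periodic $\vartheta$, the profile $\vartheta+\delta$ belongs to (L) or (D) for almost every $\delta\ge0$. Indeed, Tsujii's theorem \cite{TSU92} states that its rotation number is rational or Diophantine for almost every $\delta$. For given $m/q$, the equation $(R-\delta)^q(s)=s-m$ defines a smooth function $\delta(s)$. Its critical points are the nonhyperbolic periodic points, and by Sard's theorem its critical values form a null set.

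\begin{corollary}
In case {\rm(L)},
\begin{equation}
r_0=1/\spr H(0).
\label{static}
\end{equation}
In case {\rm(D)}, $-\ln r_0=\sup_{\Omega\in\mathbb R}L(\Omega)$, where
\[
L(\Omega)=\lim_n\frac1n\int_0^1\ln\Big\|\prod_{j=0}^{n-1}H\big(\Omega\,p(R^j(s))\big)\Big\|\,p(s)\,ds .
\]
For one coupling channel, $B=\mathbf b\mathbf c^{\top}$, this becomes
\begin{equation}
L(\Omega)=\int_0^1\ln|\chi(\Omega p(s))|\,p(s)\,ds ,
\label{average}
\end{equation}
with $\chi(\omega)=\mathbf c^\top(i\omega-A)^{-1}\mathbf b$.
\end{corollary}

\begin{proof}
(L) Taking $\omega=0$ gives $\Pi_n\ge\|H(0)^n\|$. For $\rho>\spr H(0)$, choose an operator norm with $\|H(0)\|<\rho$. Then $\|H(\omega)\|\le\rho$ outside some band $\eta\le|\omega|\le1/\eta$.

Every nonconstant orbit of $R^q+m$ runs monotonically from a repelling to an attracting fixed point. It spends a uniformly bounded number of steps outside fixed small neighborhoods of these two points. Inside each neighborhood, the increment $\ln\beta_{j+q}-\ln\beta_j$ has a fixed sign and modulus at least $c$. The same holds for constant orbits. So the number of $j$ with $\beta_j\omega$ in the band is bounded uniformly in $s$ and $\omega$, and $\Pi_n\le C\rho^n$.

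(D) Here $\beta_j\omega=\Omega\,p(R^j(s))$ with $\Omega=\omega/p(s)$. Add the points $\Omega=\pm\infty$, where $H=0$. The ergodic measures of the map $(s,\Omega)\mapsto(R(s),\Omega)$ are $p\,ds\times\delta_\Omega$.

We apply the semi-uniform subadditive ergodic theorem \cite{MOR13}. It states that, for a continuous map of a compact metric space and a subadditive sequence of upper semicontinuous functions $f_n$ with values in $[-\infty,\infty)$, the limit of $n^{-1}\max f_n$ is the supremum of $\lim n^{-1}\int f_n$ over ergodic measures. This gives the formula for $r_0$. For one channel, the product equals $(i\omega-A)^{-1}B\prod_{j\ge1}\chi(\beta_j\omega)$, which yields Eq.~\eqref{average}.
\end{proof}

A constant delay can be scaled into class (D) with $p=1$. This recovers the known radius $1/\max_\omega\spr H(\omega)$ \cite{FLU10,LIC11,MAI18}. Since $\Pi_n\ge\|H(0)^n\|$ for every profile, no modulation gives a larger disc than a locked one. If $H(0)=0$, as for band-pass coupling, locking gives $r_0=\infty$.

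Outside the disc, Theorem~\ref{disc} excludes only uniform stability. We now establish exponential instability there.

\begin{theorem}\label{limit}
For a fixed point and every $z\ne0$,
\begin{equation}
\lim_{T\to\infty}\bar\tau\,\lambda(z)=\ln(|z|/r_0)
\label{law}
\end{equation}
in case {\rm(L)}. The same holds in case {\rm(D)} if $B=\mathbf b\mathbf c^\top$ and $\chi$ has no real zero.
\end{theorem}

The upper bound is part of Theorem~\ref{disc}. Case (L) will follow from the result on periodic orbits. For case (D) we use a semiclassical normal form, a standard device near Diophantine tori \cite{HIT07}, and combine it with causality.

\begin{proof}[Lower bound in case {\rm(D)}]
Use the time $\theta=\Theta(s)$ and write $\tilde p(\theta)=p(s)$. On the signal $y=\mathbf c^\top\xi$, the operator $K$ acts as a scalar operator $\mathcal K$. With $Uy(\theta)=y(\theta-\alpha)$,
\[
\mathcal K_\kappa:=e^{-\kappa\theta}\mathcal Ke^{\kappa\theta}
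=e^{-\alpha\kappa}\,\chi\big(-i\eps\tilde p\,(\partial_\theta+\kappa)\big)\,U .
\]
All norms now refer to $L^2(\mathbb R,d\theta)$, and $\kappa$ stays in a bounded interval.

\emph{Normal form.} Let $S$ be the class of functions $g(\theta,\omega)$ that have period one in $\theta$ and are bounded with all derivatives. The operators $\Op(g)=g(\theta,-i\eps\partial_\theta)$ are uniformly bounded, and \cite{ZWO12}
\[
\Op(g)\Op(\tilde g)=\Op(g\tilde g-i\eps\,\partial_\omega g\,\partial_\theta\tilde g)+O(\eps^2).
\]
The function $\chi$ is rational, and its denominator has no real zero. The parametrix expansion for this elliptic denominator \cite{ZWO12} gives
\[
\chi\big(-i\eps\tilde p(\partial_\theta+\kappa)\big)=\Op(\chi_0+\eps\chi_1)+O(\eps^2),
\]
where $\chi_0=\chi(\omega\tilde p)$ and
\[
\chi_1=-i\tilde p\,\big[\kappa\chi'(\omega\tilde p)+\tfrac12\omega\tilde p'\chi''(\omega\tilde p)\big].
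\]
Since $\chi$ has no real zero, it has a smooth logarithm on $\mathbb R$. The functions $\chi_1/\chi_0$, $\partial_\omega\ln\chi_0$ and $\ln\chi_0-\ln\chi(\omega)$ belong to $S$.

Write $g^-(\theta,\omega)=g(\theta-\alpha,\omega)$ and solve
\begin{align*}
g_0-g_0^-+\ell_0&=\ln\chi_0,\\
g_1-g_1^-+\ell_1&=\chi_1/\chi_0-i\,\partial_\omega\ln\chi_0\;\partial_\theta g_0^- ,
\end{align*}
where $\ell_0(\omega)$ and $\ell_1(\kappa,\omega)$ are the $\theta$-averages of the right sides. The Diophantine condition gives solutions $g_0,g_1\in S$ by Fourier series. Note that $\re\ell_0=L$ and that $\ell_1$ is affine in $\kappa$.

The operator $W=\Op(e^{g_0}(1+\eps g_1))$ is uniformly bounded for small $\eps$. So is its inverse, because $\Op(e^{-g_0})$ inverts $W$ on both sides up to $O(\eps)$. Comparing the orders $\eps^0$ and $\eps^1$, we find
\begin{equation}
W^{-1}z\mathcal K_\kappa W=e^{E(\kappa,-i\partial_\theta)}+O(\eps^2),
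\label{nf}
\end{equation}
a Fourier multiplier up to the error, with
\[
E(\kappa,\nu)=\ln z-\alpha(\kappa+i\nu)+\ell_0(\eps\nu)+\eps\ell_1(\kappa,\eps\nu).
\]
Thus $E$ is $-\alpha(\kappa+i\nu)$ plus a function with Lipschitz constant $O(\eps)$.

\emph{A resonant weight.} Let $L$ attain its maximum at $\omega_*$, and put $\kappa_*=\alpha^{-1}\ln(|z|/r_0)$. At $(\kappa_*,\omega_*/\eps)$, the value of $E$ is within $\pi+O(\eps)$ of some point of $2\pi i\mathbb Z$. The contraction principle gives a solution $(\kappa_1,\nu_1)$ of $e^E=1$ at bounded distance, and taking real parts shows that $\kappa_1=\kappa_*+O(\eps)$. By Eq.~\eqref{nf}, there is a unit vector $y$ with
\begin{equation}
\|(1-z\mathcal K_{\kappa_1})y\|\le C\eps^2 .
\label{quasi}
\end{equation}

\emph{A nonresonant weight.} Fix $\delta>0$ and let $\kappa\in[\kappa_*-2\delta,\kappa_*-\delta]$. Suppose that $|1-e^{E}|<\eps^{3/2}$ for some $\nu$. Then $|\eps\nu|\le C$, because $L\to-\infty$ at infinity. Hence $|E-2\pi ij|<2\eps^{3/2}$ for one of $O(1/\eps)$ integers $j$.

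The map $E$ is uniformly bi-Lipschitz, so each $j$ accounts for a set of $\kappa$ of diameter $O(\eps^{3/2})$. The total length is $O(\eps^{1/2})<\delta$. Thus some $\kappa_2$ in the interval has $\inf_\nu|1-e^E|\ge\eps^{3/2}$, and Eq.~\eqref{nf} gives
\begin{equation}
\|(1-z\mathcal K_{\kappa_2})^{-1}\|\le C\eps^{-3/2}.
\label{res}
\end{equation}

\emph{Causality.} Suppose that $T\lambda(z)<\kappa_2$. For $F$ of compact support, the sum $\mathcal G_\kappa F=\sum_m(z\mathcal K_\kappa)^mF$ is locally finite. Up to the weight $e^{-\kappa\theta}$, it consists of $F$ and the response of Eq.~\eqref{var} to a forcing by the delayed $F$. Variation of constants and Young's inequality show that $\mathcal G_{\kappa_2}$ is bounded. It is therefore the inverse in Eq.~\eqref{res}. It is also causal, so for all $\theta'$
\[
\int_{-\infty}^{\theta'}|\mathcal G_{\kappa_2}F|^2d\theta\le C\eps^{-3}\int_{-\infty}^{\theta'}|F|^2d\theta .
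\]
Integrating against $e^{-2(\kappa_1-\kappa_2)\theta'}d\theta'$ gives $\|\mathcal G_{\kappa_1}\|\le C\eps^{-3/2}$. Since $\mathcal G_{\kappa_1}(1-z\mathcal K_{\kappa_1})=1$, this contradicts Eq.~\eqref{quasi} for small $\eps$. Hence $T\lambda(z)\ge\kappa_*-2\delta$ for large $T$.
\end{proof}

\textsl{Periodic orbit} -- Now let $\vartheta$ be locked, and let the synchronous solution have period $PT$ with a fixed integer $P$. Its waveform is arbitrary and may contain fast jumps or bursts. Let $1/r_T$ be the spectral radius of $K$ on functions of period $P$ in $s$. In this setting the logarithmic law holds with exponential accuracy.

\begin{theorem}\label{po}
Assume {\rm(L)} and condition \eqref{weak}, and fix $Z>0$. Uniformly for $|z|\le Z$,
\begin{equation}
\bar\tau\lambda(z)=\ln(|z|/r_T)+O(e^{-cT}),
\label{polaw}
\end{equation}
where values of $\bar\tau\lambda(z)$ and $\ln(|z|/r_T)$ below $-Z$ are replaced by $-Z$.
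\end{theorem}

\begin{proof}
We use an escape function, as in the theory of Ruelle resonances \cite{FAU08}. Let $D(s)$ be the distance from $s$ to the set of periodic points. Let $V_0$ be $0$ at attracting and $1$ at repelling periodic points, and linear in between. Then $V=\sum_{j=0}^{q-1}V_0\circ R^j$ is periodic and Lipschitz. Hyperbolicity gives
\[
V\circ R-V=V_0\circ R^q-V_0\le-cD .
\]

Next choose a Lipschitz function $\phi$ with $\phi(s+1)=\phi(s)+1$ that is constant near each periodic point $x$ and satisfies $\phi(R(x))=\phi(x)-\alpha$ there. These conditions are consistent, because the only relation along an orbit is $R^q(x)=x-m$. On $L^2(\mathbb R/P\mathbb Z)$ define
\[
K(\Lambda)=e^{\alpha\Lambda}\,e^{-\Lambda\phi-\delta V/\eps}\,K\,e^{\Lambda\phi+\delta V/\eps},
\]
where $\delta>0$ is so small that $\delta\,\mathrm{Lip}(V\circ R)\le a/2$.

The number $T\lambda(z)$ is the largest real part of a Floquet exponent $\Lambda$ \cite{HAL93}. These real parts are bounded above by the proof of Theorem~\ref{disc}, and $\Lambda$ is defined modulo $2\pi i/P$. So it suffices to let $\Lambda$ range over a large fixed disc. There, $\Lambda$ is a Floquet exponent exactly when $\xi=zK\xi$ has a nonzero solution of the form $e^{\Lambda s}$ times a $P$-periodic function. Equivalently, $1-wK(\Lambda)$ has a kernel, where $w=ze^{-\alpha\Lambda}$.

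The conjugation multiplies the integrand of $K$ by the exponential of
\[
\delta[V(s_1)-V(s)]/\eps+\Lambda[\alpha+\phi(s_1)-\phi(s)],
\]
with $s_1=R(s-\eps u)$. The first term is at most $au/2-cD(s)/\eps$. The second is $O(1+\eps u)$ and vanishes if $D(s)+\eps u$ is below a fixed constant.

As a function of $(s,s_1)$, the kernel of $K(\Lambda)$ is thus bounded by $C\eps^{-1}e^{-c[u+D(s)/\eps]}$. The kernel of $K(\Lambda)-K(0)$ obeys such a bound with an extra factor $e^{-c/\eps}$. Summing over periods changes only the constants. Integrating the squares gives the Hilbert--Schmidt bounds
\[
\|K(\Lambda)\|_2\le C,\qquad\|K(\Lambda)-K(0)\|_2\le Ce^{-c/\eps}.
\]

The regularized determinant $\det_2$ is analytic, and it is Lipschitz on bounded sets of Hilbert--Schmidt operators \cite{SIM05}. Hence $\Delta(\Lambda)=\det_2[1-wK(\Lambda)]$ differs by at most $Ce^{-c/\eps}$ from
\[
\Delta_0(\Lambda)=\det\nolimits_2[1-wK(0)]=\prod\nolimits_j(1-w\mu_j)e^{w\mu_j}.
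\]
Here the $\mu_j$ are the eigenvalues of $K(0)$. They satisfy $\sum|\mu_j|^2\le C$ and $\max|\mu_j|=1/r_T$.

At most $J$ of them have $|w\mu_j|>1/2$ somewhere in the disc, with $J\ge1$ independent of $T$. Therefore $|\Delta_0|\ge C^{-1}\eta^J$ wherever $|1-w\mu_j|\ge\eta$ for all $j$, if $0<\eta<1/2$. With $\eta=e^{-c/(2J\eps)}$, we have $|\Delta-\Delta_0|<|\Delta_0|$ at all such points for small $\eps$.

Every zero of $\Delta$ thus has $|1-w\mu_j|<\eta$ for some $j$, which gives the upper bound in Eq.~\eqref{polaw}. For the lower bound, suppose $\ln(|z|/r_T)\ge-Z$ and take a zero of $\Delta_0$ belonging to a leading $\mu_j$. Draw circles around it with radii $5l\eta/\alpha$, $l=1,\dots,J+1$. Each of the $J$ relevant factors drops below $\eta$ on at most one of them. On a remaining circle, Rouch\'e's theorem gives a zero of $\Delta$ inside.
\end{proof}

For a fixed point, constant functions show that every eigenvalue of $H(0)$ is an eigenvalue of $K$. So $r_T\le r_0$ by Eq.~\eqref{static}. If $r_0<\infty$, Eq.~\eqref{polaw} supplies the lower bound in Theorem~\ref{limit} for case (L). If $r_0=\infty$, the upper bound alone gives the limit $-\infty$. This completes the proof of Theorem~\ref{limit}.

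\medskip
\textsl{Chaotic dynamics} -- Theorem~\ref{disc} uses no recurrence of the synchronous motion. It applies to a chaotic attractor when condition \eqref{weak} and uniform stability are required of all its trajectories, and $\|K^n\|$ is replaced by its supremum over them. The proof is unchanged. If the motion in the SM has a positive Lyapunov exponent for arbitrarily large $T$, then $z=\sigma$ is not uniformly stable, so $r_0\le|\sigma|$.

For strong chaos \cite{HEI11}, where the instantaneous exponent stays above a positive constant, no $z$ is uniformly stable. Indeed, a history supported in $[s_*-\vartheta_-/2,s_*]$ evolves with $\Phi$ alone until $s_*+\vartheta_-/2$. For suitable $s_*$ it is amplified by at least $e^{cT}$.

These statements concern uniform stability, which rules out transversely unstable orbits within the attractor. They do not determine the sign of the typical transversal Lyapunov exponent outside the disc.

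In this sense, the classification of Ref.~\cite{FLU10} holds for every profile. Let $\gamma_{\max}$ be a transversal eigenvalue of largest modulus, and assume condition \eqref{weak}. Synchronization is uniformly stable exactly when $|\gamma_{\max}|<r_0$, with the following consequences.

(a) If $|\gamma_{\max}|<|\sigma|$, every motion that is uniformly stable within the SM synchronizes uniformly. Chaos does so if and only if $|\gamma_{\max}|<r_0$.

(b) If $|\gamma_{\max}|=|\sigma|$, uniform synchronization is equivalent to uniform stability within the SM. This excludes chaos.

(c) If $|\gamma_{\max}|>|\sigma|$, uniform chaos synchronization is impossible. A stable motion synchronizes uniformly if and only if $|\gamma_{\max}|<r_0$.

The modulation thus leaves the three types intact and enters through $r_0$ (Table~\ref{tab}).

\begin{table}[b]
\caption{\label{tab}Critical radius of a synchronous fixed point. The first row is the known case.}
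\begin{ruledtabular}
\begin{tabular}{ll}
delay profile & $1/r_0$\\ \hline
constant & $\max_\omega\spr H(\omega)$\\
locked (L) & $\spr H(0)$\\
Diophantine (D) & $\exp\sup_\Omega L(\Omega)$\\
general & $\lim_n\Pi_n^{1/n}$
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
\textsl{Example} -- Consider amplitude death of Stuart--Landau oscillators,
\begin{align*}
\dot x^i={}&(\mu+i\omega_0-|x^i|^2)x^i\\
&+\sum\nolimits_jg_{ij}\,[x^j(t-\tau(t))-x^i(t)],
\end{align*}
with $g_{ij}\ge0$ and $\sigma>\mu>0$. All eigenvalues of $(g_{ij})$ have modulus at most $\sigma$, and $\sigma$ is one of them. So the rest state is uniformly stable exactly when $\sigma<r_0$. The transfer function is
\[
H(\omega)=1/[\sigma-\mu+i(\omega-\omega_0)].
\]
A constant delay gives $r_0=\sigma-\mu$, so the rest state is unstable at long delay on every network.

Now take $\tau(t)=T[1+\beta\sin(2\pi t/T)]$ with $0<\beta<1/(2\pi)$. The circle map has the two fixed points $0$ and $1/2$, with slopes $1\mp2\pi\beta$. The profile is locked, and $r_0^2=(\sigma-\mu)^2+\omega_0^2$. For large $T$, the rest state is therefore stable on every such network if
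\begin{equation}
\mu<\sigma<\frac{\mu^2+\omega_0^2}{2\mu},
\end{equation}
and by Theorem~\ref{limit} it is unstable above this interval. The interval is nonempty for $|\omega_0|>\mu$. It does not depend on $\beta$, although the required size of $T$ does. A Diophantine profile gives instead
\[
\ln r_0=\tfrac12\min_\Omega\int_0^1\ln\big[(\sigma-\mu)^2+(\Omega p-\omega_0)^2\big]\,p\,ds .
\]
This radius lies strictly between the other two if $\omega_0\ne0$ and $p$ is not constant.

\medskip
\textsl{Conclusion} -- The disc criterion for strongly delayed networks does not require a constant delay. With contracting instantaneous dynamics, it characterizes uniform stability for every slow modulation that preserves the order of signals. For fixed points, the radius is given by Eq.~\eqref{rayformula} and is set by the dynamics of the access map. Under mode locking, the Doppler shift carries each oscillatory perturbation out of resonance, and only the static gain remains.

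The logarithmic form of the MSF itself is proved here in the cases of Theorems~\ref{limit} and~\ref{po}. For aperiodic profiles, for Diophantine profiles with several channels or with zeros of $\chi$, and for chaotic motion, our results give the uniform threshold only.

\begin{thebibliography}{99}
\bibitem{PEC98} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{KIN09} W. Kinzel, A. Englert, G. Reents, M. Zigzag, and I. Kanter, Phys. Rev. E \textbf{79}, 056207 (2009).
\bibitem{FLU10} V. Flunkert, S. Yanchuk, T. Dahms, and E. Sch\"oll, Phys. Rev. Lett. \textbf{105}, 254101 (2010).
\bibitem{LIC11} M. Lichtner, M. Wolfrum, and S. Yanchuk, SIAM J. Math. Anal. \textbf{43}, 788 (2011).
\bibitem{SIE13} J. Sieber, M. Wolfrum, M. Lichtner, and S. Yanchuk, Discrete Contin. Dyn. Syst. \textbf{33}, 3109 (2013).
\bibitem{MAI18} D. M. N. Maia, E. E. N. Macau, T. Pereira, and S. Yanchuk, arXiv:1711.03422.
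\bibitem{YAN22} S. Yanchuk, M. Wolfrum, T. Pereira, and D. Turaev, J. Differential Equations \textbf{318}, 323 (2022).
\bibitem{HEI11} S. Heiligenthal \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 234102 (2011).
\bibitem{MIC05} W. Michiels, V. Van Assche, and S.-I. Niculescu, IEEE Trans. Autom. Control \textbf{50}, 493 (2005).
\bibitem{GJU14} A. Gjurchinovski, A. Zakharova, and E. Sch\"oll, Phys. Rev. E \textbf{89}, 032915 (2014).
\bibitem{OTT17} A. Otto, D. M\"uller, and G. Radons, Phys. Rev. Lett. \textbf{118}, 044104 (2017); D. M\"uller, A. Otto, and G. Radons, arXiv:1701.05136.
\bibitem{MUE18} D. M\"uller, A. Otto, and G. Radons, Phys. Rev. Lett. \textbf{120}, 084102 (2018); D. M\"uller-Bender, A. Otto, and G. Radons, Phil. Trans. R. Soc. A \textbf{377}, 20180119 (2019).
\bibitem{ALB26} T. Albers, D. M\"uller-Bender, L. Hille, and M. Weigel, arXiv:2609.38505.
\bibitem{VIS96} M. Vishik, J. Math. Pures Appl. \textbf{75}, 531 (1996); R. Shvydkoy, Commun. Math. Phys. \textbf{265}, 507 (2006).
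\bibitem{YOC84} M. R. Herman, Publ. Math. IH\'ES \textbf{49}, 5 (1979); J.-C. Yoccoz, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{17}, 333 (1984).
\bibitem{TSU92} M. Tsujii, Ergodic Theory Dynam. Systems \textbf{12}, 359 (1992).
\bibitem{MOR13} I. D. Morris, Proc. London Math. Soc. \textbf{107}, 121 (2013), Appendix A.
\bibitem{HIT07} M. Hitrik, J. Sj\"ostrand, and S. V\~u Ng\d{o}c, Amer. J. Math. \textbf{129}, 105 (2007).
\bibitem{ZWO12} M. Zworski, \emph{Semiclassical Analysis} (AMS, Providence, 2012), Chap.~4.
\bibitem{FAU08} F. Faure, N. Roy, and J. Sj\"ostrand, Open Math. J. \textbf{1}, 35 (2008).
\bibitem{HAL93} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations} (Springer, New York, 1993), Chap.~8.
\bibitem{SIM05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005), Chap.~9.
\end{thebibliography}

\end{document}
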